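\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\res}[1]{\!\downarrow_{#1}}

\title{\bf Intersecting Families of Perfect Matchings via Two Small Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a family of perfect matchings of $K_{2n}$ \emph{$t$-intersecting} when every pair of its members has at least $t$ common edges. Lindzey showed that for fixed $t$ and large $n$ such a family has at most $(2(n-t)-1)!!$ members, and that the only extremal families are those consisting of all perfect matchings through $t$ given disjoint edges. We give a self-contained proof, about a page long, that uses only the pigeonhole principle and the union bound. With one further step it also proves the bipartite analogue, the \emph{Deza--Frankl conjecture}.
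\end{abstract}

\section{Introduction}

Write $\M_{2n}$ for the set of perfect matchings of the complete graph $K_{2n}$, each regarded as a set of $n$ edges. A family $\F\subseteq\M_{2n}$ is \emph{$t$-intersecting} if $|m\cap m'|\ge t$ whenever $m,m'\in\F$. Every set $T$ of $t$ disjoint edges gives an example,
\[ \F_T:=\{m\in\M_{2n}: T\subseteq m\}, \]
and these examples are called \emph{canonically $t$-intersecting}. They are the largest such families when $t=1$~\cite{GodsilM16,Lindzey17,MeagherM05} and when $t=2$~\cite{ChaseDFL22,FallatMS21}. Godsil and Meagher~\cite{GodsilMeagher} conjectured a version of this for every $t$, which Lindzey established for large $n$. Our main result is a new proof of his theorem.

\begin{theorem}[Main Result]\label{thm:main}
\emph{\cite{Lindzey18}} Fix $t\ge1$ and let $n$ be sufficiently large in terms of $t$. Then every $t$-intersecting family $\F\subseteq\M_{2n}$ satisfies
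\[ |\F|\le(2(n-t)-1)!!, \]
with equality precisely when $\F$ is canonically $t$-intersecting.
\end{theorem}

\noindent The original proof combines the ratio bound with zonal polynomials and an isoperimetric inequality. It is modelled on the solution of the Deza--Frankl conjecture for permutations, which is the following bipartite counterpart.

\begin{theorem}\label{thm:perm}
\emph{\cite{Ellis11,EllisFP11}} Fix $t\ge1$ and let $n$ be sufficiently large in terms of $t$. Then a $t$-intersecting family of perfect matchings of $K_{n,n}$ has at most $(n-t)!$ members, with equality precisely when it is canonically $t$-intersecting.
\end{theorem}

Theorem~\ref{thm:perm} has since been reproved in much wider ranges of $t$, by hypercontractivity~\cite{KellerLMS24} and by the \emph{spread approximations} of Kupavskii and Zakharov~\cite{KupavskiiZ24}; see~\cite{KellerKLS26} for recent developments. The latter method applies to $\M_{2n}$ as well, and it is the simplest earlier route to Theorem~\ref{thm:main} that we know of. It decomposes most of the family into spread pieces, uses the spread lemma of Alweiss, Lovett, Wu, and Zhang~\cite{AlweissLWZ21} to show that the cores of the pieces are $t$-intersecting, and then analyzes the cores by an iterative peeling procedure. Some variants avoid the spread lemma~\cite{Kupavskii23,WenL26}, but they require an ambient family of $n$-sets with spreadness at least $2en$, and that of $\M_{2n}$ is below $2n$.

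Our proof needs no spread lemma, decomposition, or peeling, and it quotes no earlier result. Several of its ingredients are nevertheless old. Lemma~\ref{lem:branch} is the classical branching step of Erd\H{o}s and Lov\'asz~\cite{ErdosL75}, which also underlies the $t$-cover method (see~\cite{WenL26}). Growing a set greedily until a density increment stops is how the cores are found in~\cite{KupavskiiZ24}. The deduction of stability from a key lemma follows the pattern of~\cite{Ellis11,Lindzey18}. What we add is the observation that in $\M_{2n}$ branching is itself a density increment, so that it produces an exact $t$-cover of logarithmic size, and that two such covers already determine $T$.

\section{Counting Preliminaries and a Proof Sketch}\label{sec:prelim}

Throughout, $t\ge1$ is fixed, $n>t$, and $\F\subseteq\M_{2n}$ is $t$-intersecting. A matching with $k$ edges lies in exactly
\[ N_k:=(2(n-k)-1)!! \]
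perfect matchings, where $(-1)!!=1$. Thus $N_k=(2(n-k)-1)N_{k+1}$ for $k<n$. A union bound over the $(t+1)$-subsets of $U$ gives the following.

\begin{proposition}\label{prop:count}
For any set of edges $U$, at most $|U|^{t+1}N_{t+1}$ perfect matchings have more than $t$ edges in $U$.
\end{proposition}

For a matching $S$, let $V(S)$ be its vertex set, and let $\A\res{S}\,:=\{m\in\A:S\subseteq m\}$ be the \emph{restriction} of a family $\A$ to $S$. We call $S$ a \emph{$t$-cover} of $\F$ if $|m\cap S|\ge t$ for all $m\in\F$. Note that every member of $\F$ is a $t$-cover of $\F$.

\begin{lemma}[Branching]\label{lem:branch}
Let $S$ be a matching with $s$ edges that is not a $t$-cover of $\F$. Then there is a matching $R$ of at most $n-s$ edges, all avoiding $V(S)$, such that every member of $\F\res{S}$ contains an edge of $R$.
\end{lemma}
\begin{proof}
Choose $m_0\in\F$ with $|m_0\cap S|<t$, and let $R$ consist of the edges of $m_0$ that avoid $V(S)$. These are disjoint edges on $2(n-s)$ vertices, so $|R|\le n-s$. Any $m\in\F\res{S}$ shares at least $t$ edges with $m_0$, and so it shares an edge $e\notin S$. Since $S\cup\{e\}\subseteq m$ is a matching, $e$ avoids $V(S)$, that is, $e\in R$.
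\end{proof}

\subsection*{Proof Sketch}
Adding the most popular edge of $R$ to $S$ shrinks $\F\res{S}$ by a factor of at most $n-s$, whereas the set of all perfect matchings through $S$ shrinks by a factor of $2(n-s)-1$. So the density of $\F$ nearly doubles, and a large family must reach a $t$-cover $S$ within $O(\log n)$ steps. Repeating this among the members with exactly $t$ edges in $S$ gives a second small $t$-cover $S'$, which meets $S$ only within a $t$-set $T$. A member that does not contain $T$ then has more than $t$ edges in $S\cup S'$, and such members are rare. If there is even one of them, then about half of $\F_T$ is excluded from $\F$.

\section{Constructing a Small $t$-Cover}\label{sec:cover}

Define
\[ q:=1+(t+1)\log_{3/2}(2n). \]

\begin{lemma}\label{lem:cover}
If $\A\subseteq\F$ and $|\A|\ge N_{t+1}$, then some member of $\A$ contains a $t$-cover of $\F$ with at most $q$ edges.
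\end{lemma}
\begin{proof}
Start with $S=\emptyset$. As long as $S$ is not a $t$-cover of $\F$, Lemma~\ref{lem:branch} and the pigeonhole principle give an edge $e$ avoiding $V(S)$ that lies in at least a $1/(n-|S|)$ fraction of $\A\res{S}$, and we add $e$ to $S$. The restriction $\A\res{S}$ never becomes empty, so the process ends with a $t$-cover $S$ that is contained in a member of $\A$. If $S$ has $s$ edges, then
\[ \frac{|\A|}{n(n-1)\cdots(n-s+1)}\le|\A\res{S}|\le N_s. \]
It follows that
\[ (2n)^{t+1}\ge\frac{N_0}{N_{t+1}}\ge\frac{N_0}{|\A|}\ge\prod_{i=0}^{s-1}\frac{2(n-i)-1}{n-i}\ge\left(\frac32\right)^{s-1}, \]
since the last factor of the product is at least $1$ and the others are at least $3/2$. Hence $s\le q$.
\end{proof}

\section{Stability and the Main Result}\label{sec:stability}

We obtain the bound and the extremal families together from a stability theorem.

\begin{theorem}\label{thm:stability}
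If $\F$ is not contained in a canonically $t$-intersecting family, then
\[ |\F|\le\left(n-t+(2q)^{t+1}\right)N_{t+1}=\left(\tfrac12+o(1)\right)N_t. \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\F_T$ is $t$-intersecting and has exactly $N_t$ members. If $\F\subseteq\F_T$ for some $T$, then $|\F|\le N_t$, with equality if and only if $\F=\F_T$. Otherwise Theorem~\ref{thm:stability} gives $|\F|<N_t$ for large $n$.
\end{proof}

\noindent The stability theorem follows in turn from the next lemma.

\begin{lemma}[Key Lemma]\label{lem:key}
There is a set $T$ of $t$ disjoint edges such that
\[ |\F\setminus\F\res{T}|\le(2q)^{t+1}N_{t+1}. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $T$ from the key lemma. Since $\F\not\subseteq\F_T$, the set $T$ is not a $t$-cover of $\F$, so Lemma~\ref{lem:branch} gives $|\F\res{T}|\le(n-t)N_{t+1}$. Adding the bound of the key lemma proves the inequality. The asymptotic form holds because $q=O(\log n)$ and $N_t=(2(n-t)-1)N_{t+1}$.
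\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

We may assume that $|\F|>(2q)^{t+1}N_{t+1}$, as otherwise any $T$ will do. Lemma~\ref{lem:cover}, applied to $\F$ itself, gives a $t$-cover $S$ with $|S|\le q$. Let
\[ \A:=\{m\in\F:|m\cap S|=t\}. \]
Every other member of $\F$ has more than $t$ edges in $S$, so by Proposition~\ref{prop:count},
\[ |\A|\ge|\F|-q^{t+1}N_{t+1}\ge N_{t+1}. \]
By Lemma~\ref{lem:cover} again, some $m_1\in\A$ contains a $t$-cover $S'$ of $\F$ with $|S'|\le q$. Put $T:=m_1\cap S$. This is a set of $t$ disjoint edges, and $S\cap S'\subseteq T$.

If $m\in\F$ does not contain $T$, then $|m\cap S\cap S'|\le t-1$, and therefore
\[ |m\cap(S\cup S')|=|m\cap S|+|m\cap S'|-|m\cap S\cap S'|\ge t+t-(t-1)=t+1. \]
Since $|S\cup S'|\le2q$, Proposition~\ref{prop:count} shows that there are at most $(2q)^{t+1}N_{t+1}$ such $m$. This proves the key lemma, and with it Theorem~\ref{thm:main}. \qed

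\section{Concluding Remarks}\label{sec:remarks}

The proof of the main result is complete, and nothing below is needed for it.

The constant $1/2$ in Theorem~\ref{thm:stability} can be lowered to the constant $1-1/\sqrt e$ of~\cite{Lindzey18}. Put $r=n-t$, and extend the matching $R$ that Lemma~\ref{lem:branch} gives for $S=T$ to a perfect matching $R'$ of the $2r$ vertices outside $V(T)$. No member of $\F\res{T}$ avoids $R'$. By inclusion-exclusion, the fraction of $\F_T$ that avoids $R'$ is
\[ \sum_{i=0}^{r}\frac{(-1)^i}{i!}\prod_{j=0}^{i-1}\frac{r-j}{2(r-j)-1}. \]
This tends to $1/\sqrt e$, since the $i$th product is at most $1$ and tends to $2^{-i}$. The key lemma now gives $|\F|\le(1-1/\sqrt e+o(1))N_t$.

In $K_{n,n}$ the two shrinking factors of the proof sketch are both $n-s$, so branching as above gains nothing. The gain returns if we branch on the \emph{first} edge of $R$ that a matching contains.

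\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $\F$ be a $t$-intersecting family of perfect matchings of $K_{n,n}$ with $n$ large, and redefine $N_k:=(n-k)!$. Proposition~\ref{prop:count} and Lemma~\ref{lem:branch} hold with the same proofs. For a matching $S$ with $s\le q$ edges and a set of edges $D$, let $\PP(S,D)$ be the set of perfect matchings that contain $S$ and use no edge of $D$.

We begin with a standard switching. Suppose that $D$ has maximum degree at most $s+1$, and let $ab$ be an edge avoiding $V(S)$. If $m\in\PP(S,D)$ contains $ab$, then at least $n-3s-3$ edges $a'b'\in m\setminus(S\cup\{ab\})$ satisfy $ab',a'b\notin D$, where $a'$ lies on the same side as $a$. Replacing $ab,a'b'$ by $ab',a'b$ gives a member of $\PP(S,D)$ without $ab$, from which $m$ and $a'b'$ can be recovered. Hence $ab$ lies in at most a $1/(n-3s-2)$ fraction of $\PP(S,D)$.

Now suppose that $S$ is not a $t$-cover of $\F$ and that $D$ has maximum degree at most $s$. Take $R=\{e_1,\dots,e_k\}$ from Lemma~\ref{lem:branch}, and put $D_i:=D\cup\{e_1,\dots,e_i\}$, which has maximum degree at most $s+1$. Then $\PP(S,D)$ is the disjoint union of the parts $\PP(S\cup\{e_i\},D_{i-1})$ for $1\le i\le k$ and the part $\PP(S,D_k)$. The last part contains no member of $\F$, and applying the switching bound $k\le n$ times gives
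\begin{equation}\label{eq:third}
|\PP(S,D_k)|\ge\left(1-\frac1{n-3s-2}\right)^{n}|\PP(S,D)|\ge\frac13|\PP(S,D)|.
\end{equation}
So a subfamily $\A\subseteq\F$ of density $\delta>0$ in $\PP(S,D)$ has density at least $3\delta/2$ in some nonempty part $\PP(S\cup\{e_i\},D_{i-1})$, and we may repeat the step there.

If $|\A|\ge N_{t+1}$, then $\A$ has density at least $n^{-(t+1)}$ in $\PP(\emptyset,\emptyset)$. Densities cannot exceed $1$, so within $q$ steps we reach a $t$-cover contained in a member of $\A$. This proves Lemma~\ref{lem:cover} for $K_{n,n}$, and the key lemma follows exactly as in Section~\ref{sec:key}. Take $T$ from the key lemma. If $T$ is not a $t$-cover, then \eqref{eq:third} with $S=T$ and $D=\emptyset$ gives $|\F\res{T}|\le\frac23N_t$, so $|\F|\le(\frac23+o(1))N_t<N_t$. If $T$ is a $t$-cover, then $\F$ lies in the canonically $t$-intersecting family of $T$, which has $N_t$ members.
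\end{proof}

Finally, Theorem~\ref{thm:stability} yields Theorem~\ref{thm:main} whenever $(2q)^{t+1}<n-t-1$, which holds for $n\ge(t+1)^{Ct}$ with an absolute constant $C$. This threshold is far weaker than those of the spread approximation method. It would be interesting to know how much closer an equally elementary argument can come to the range $n\ge3t/2+1$ conjectured by Godsil and Meagher.

\begin{thebibliography}{99}

\bibitem{AlweissLWZ21}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
\newblock Improved bounds for the sunflower lemma.
\newblock {\em Ann. of Math.}, 194:795--815, 2021.

\bibitem{ChaseDFL22}
G.~Chase, N.~Dafni, Y.~Filmus, and N.~Lindzey.
\newblock Uniqueness for 2-intersecting families of permutations and perfect matchings.
\newblock arXiv:2210.00245, 2022.

\bibitem{Ellis11}
D.~Ellis.
\newblock Stability for $t$-intersecting families of permutations.
\newblock {\em J. Combin. Theory Ser. A}, 118:208--227, 2011.

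\bibitem{EllisFP11}
D.~Ellis, E.~Friedgut, and H.~Pilpel.
\newblock Intersecting families of permutations.
\newblock {\em J. Amer. Math. Soc.}, 24:649--682, 2011.

\bibitem{ErdosL75}
P.~Erd\H{o}s and L.~Lov\'asz.
\newblock Problems and results on 3-chromatic hypergraphs and some related questions.
\newblock In {\em Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{FallatMS21}
S.~Fallat, K.~Meagher, and M.~N. Shirazi.
\newblock The Erd\H{o}s--Ko--Rado theorem for 2-intersecting families of perfect matchings.
\newblock {\em Algebr. Comb.}, 4:575--598, 2021.

\bibitem{GodsilMeagher}
C.~Godsil and K.~Meagher.
\newblock {\em Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}.
\newblock Cambridge University Press, 2015.

\bibitem{GodsilM16}
C.~Godsil and K.~Meagher.
\newblock An algebraic proof of the Erd\H{o}s--Ko--Rado theorem for intersecting families of perfect matchings.
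\newblock {\em Ars Math. Contemp.}, 12:205--217, 2016.

\bibitem{KellerKLS26}
N.~Keller, A.~Kupavskii, N.~Lifshitz, and O.~Sheinfeld.
\newblock A complete intersection theorem for large permutation groups.
\newblock arXiv:2607.00318, 2026.

\bibitem{KellerLMS24}
N.~Keller, N.~Lifshitz, D.~Minzer, and O.~Sheinfeld.
\newblock On $t$-intersecting families of permutations.
\newblock {\em Adv. Math.}, 445, 2024.

\bibitem{Kupavskii23}
A.~Kupavskii.
\newblock Erd\H{o}s--Ko--Rado type results for partitions via spread approximations.
\newblock arXiv:2309.00097, 2023.

\bibitem{KupavskiiZ24}
A.~Kupavskii and D.~Zakharov.
\newblock Spread approximations for forbidden intersections problems.
\newblock {\em Adv. Math.}, 445, 2024. arXiv:2203.13379.

\bibitem{Lindzey17}
N.~Lindzey.
\newblock Erd\H{o}s--Ko--Rado for perfect matchings.
\newblock {\em European J. Combin.}, 65:130--142, 2017.

\bibitem{Lindzey18}
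N.~Lindzey.
\newblock Intersecting families of perfect matchings.
\newblock arXiv:1811.06160, 2018.

\bibitem{MeagherM05}
K.~Meagher and L.~Moura.
\newblock Erd\H{o}s--Ko--Rado theorems for uniform set-partition systems.
\newblock {\em Electron. J. Combin.}, 12:R40, 2005.

\bibitem{WenL26}
J.~Wen and B.~Lv.
\newblock A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability.
\newblock arXiv:2607.03315, 2026.

\end{thebibliography}

\end{document}
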